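\documentclass[12pt,leqno]{amsart}
\usepackage[top=35mm,bottom=35mm,left=30mm,right=30mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem*{TH1}{Theorem 1}
\newtheorem*{TH2}{Theorem 2}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Problem}{Problem}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\widim}{widim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Takens' theorem and shift embeddings by counting values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Gutman, Qiao and Szab\'o: Takens' theorem for continuous observables, and the embedding theorem for $\Z^k$-actions with a factor of finite Rokhlin dimension. For the first, we show that a generic observable takes more than $|S|/2$ values on every union $S$ of two orbit segments of the prescribed length, which is impossible when two different points have the same delay vector. One count covers all periods and all ways in which the segments can overlap. Both theorems rest on a single elementary lemma, proved here in full, and no general position argument is used. The proof of Takens' theorem applies unchanged to actions of countable groups.
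\end{abstract}
\maketitle

\section{Introduction}

A basic way to study a dynamical system is to realize it inside a standard one. Let a countable group $G$ act by homeomorphisms on a compact metric space $X$. The standard systems considered here are the \textbf{cubical shifts} $(([0,1]^m)^G,\sigma)$. A continuous \textbf{observable} $h:X\to[0,1]^m$ defines an equivariant map
\[
I_h:X\to([0,1]^m)^G,\qquad I_h(x)=(h(gx))_{g\in G},
\]
and since $X$ is compact, $I_h$ is an embedding as soon as it is injective.

\begin{Problem}\label{problem}
When is there an observable $h$ for which $I_h$ is injective? When do finitely many coordinates of $I_h(x)$ already determine $x$?
\end{Problem}

The second question asks whether a state can be recovered from a finite series of measurements. Takens \cite{T81} answered it for generic smooth systems on manifolds. Gutman \cite{Gut16} formulated a version for a fixed homeomorphism and a continuous observable, and Gutman, Qiao and Szab\'o gave a complete proof of the following statement. We write $P_n$ for the closed set of points of period at most $n$.

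\begin{TH1}[{\cite[Theorem 1]{GQS}}]
Let $T$ be a homeomorphism of a compact metric space $X$ of finite covering dimension $d$, and let $m\ge1$. Suppose that $\dim P_n<mn/2$ for $1\le n\le 2d$. Then the observables $h$ for which
\[
x\mapsto\bigl(h(x),h(Tx),\dots,h(T^{2d}x)\bigr)
\]
is an embedding form a comeagre subset of $C(X,[0,1]^m)$.
\end{TH1}

The proof in \cite{GQS} divides the pairs $(x,y)$ into nine cases, according to their periods and to whether their orbits meet. It settles these with three perturbation arguments based on affine independence. The closest work to ours, and the simplest earlier proof we know, is that of Gutman, Levin and Meyerovitch \cite{GLM}, who extended the theorem to other groups. They replace affine independence by the covers of Kolmogorov and Ostrand \cite{K57,O65} and by observables that are constant on the members of such covers. Their argument still sorts the pairs $(x,y)$ by the pattern of coincidences among the points $gx$ and $gy$, and it builds a perturbation adapted to each pattern.

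We keep their tool and remove the analysis of patterns. If $x\ne y$ have the same delay vector, then on
\[
S=\{x,Tx,\dots,T^{2d}x\}\cup\{y,Ty,\dots,T^{2d}y\}
\]
every value of $h$ is taken at least twice. So it is enough to show that a generic $h$ takes more than $|S|/2$ values on every such set. This property makes no reference to which point of $S$ is paired with which, and it follows from one application of the pigeonhole principle. The reduction to counting values is the contribution of this paper.

\medskip

We turn to the first question of Problem \ref{problem}. Jaworski \cite{J74} embedded every finite dimensional aperiodic $\Z$-action in $[0,1]^{\Z}$. In infinite dimensions, Lindenstrauss and Weiss \cite{LW} showed that mean dimension is an obstruction, and Lindenstrauss \cite{L99} proved a partial converse. The sharp sufficient condition $\mdim(X)<m/2$ was obtained for minimal $\Z$-actions in \cite{GT20}, for $\Z^k$-actions with the marker property in \cite{GQT}, and for a class of amenable group actions in \cite{GL}. Shi \cite{Shi} proved a sharp theorem for all $\Z$-actions in terms of the dynamical dimension of Meyerovitch \cite{M26}. These proofs are long, and the second theorem of \cite{GQS} trades the sharp constant for a more direct argument.

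Put $[n]=\{0,\dots,n-1\}^k$. The \textbf{Rokhlin dimension} of a $\Z^k$-action on $Y$ (see \cite{Sza15}) is the least $D\ge0$ with the following property. For every $n$ there are open sets $U_0,\dots,U_D\subset Y$ such that, for each $i$, the sets $v\overline{U_i}$ $(v\in[n])$ are pairwise disjoint, and the sets $vU_i$ $(v\in[n]$, $0\le i\le D)$ cover $Y$.

\begin{TH2}[{\cite[Theorem 2]{GQS}}]
Let $\pi:X\to Y$ be a factor map of $\Z^k$-actions, where $Y$ has finite Rokhlin dimension $D$ and $\mdim(X)<L/2$ for an integer $L\ge1$. Then the observables $h$ for which
\[
I_h\times\pi:X\to([0,1]^{(D+1)L})^{\Z^k}\times Y
\]
is an embedding form a dense $G_\delta$ subset of $C(X,[0,1]^{(D+1)L})$.
\end{TH2}

The original proof applies an approximation lemma of Gutman and Tsukamoto \cite[Lemma 2.1]{GT14}, which relies on general position, in each Rokhlin tower. We also work tower by tower, but the lemma behind Theorem 1 now does all the work. The gain is smaller here than for Theorem 1, since the original proof was already short.

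That lemma is a form of the Kolmogorov--Ostrand method and we do not claim it as new. The covering statement inside it can be found in \cite[Section 6]{Lev} and \cite[Section 2]{M26}; we prove it in a few lines by subdividing an interval. Counting the pairs (time, coordinate) at which an orbit is covered, as we do in Section 3, is a device used by Levin \cite{Lev}. From outside this paper we need only Baire's theorem, Urysohn's lemma and partitions of unity.

Section 2 contains the proof of Theorem 1 and of the lemma, and Section 3 the proof of Theorem 2. In Section 4 we pass to $\Z^k$ and to other countable groups.

\section{Takens' theorem for $\Z$-actions}

We first fix some terminology. The metric on $X$ is $\rho$. The cube $[0,1]^m$ and the complete space $C(X,[0,1]^m)$ carry the supremum metric. The \textbf{order} $\ord(\alpha)$ of a finite cover $\alpha$ is one less than the largest number of its members that share a point. A compact metric space has \textbf{covering dimension} at most $n$ if and only if it has finite open covers of order at most $n$ by sets of arbitrarily small diameter. Passing to a closed subset does not increase the dimension. Open covers of a closed subset consist of relatively open sets.

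Let a countable group $G$ act on $X$. A \textbf{castle} is a finite list $\mathcal C=(A_t,E_t)_{t=1}^r$ of nonempty closed sets $A_t\subset X$, its \textbf{bases}, and nonempty finite sets $E_t\subset G$, such that the \textbf{levels} $gA_t$ $(1\le t\le r$, $g\in E_t)$ are pairwise disjoint. A \textbf{slice} of $\mathcal C$ is a set
\[
S=E_1x_1\cup\dots\cup E_rx_r,\qquad x_t\in A_t.
\]
A slice has exactly one point in each level, so $|S|=\sum_t|E_t|$. The following lemma is proved at the end of the section.

\begin{Lemma}\label{lemma}
Let $(A_t,E_t)_{t=1}^r$ be a castle, $f\in C(X,[0,1]^m)$ and $\delta>0$. For each $t$, let $\alpha_t$ be a finite open cover of $A_t$ with $\diam f(gW)<\delta$ for all $g\in E_t$ and $W\in\alpha_t$. Then there are $h=(h_1,\dots,h_m)\in C(X,[0,1]^m)$ with $\|h-f\|_\infty<\delta$ and sets $C_1,\dots,C_m\subset X$ such that:
\begin{enumerate}[\rm(a)]
\item if $x\in A_t$, then $gx\notin C_j$ for at most $\ord(\alpha_t)$ pairs $(g,j)\in E_t\times\{1,\dots,m\}$;
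\item if $z,z'\in C_j$ and $h_j(z)=h_j(z')$, then $z$ and $z'$ lie in a common set $gW$, where $g\in E_t$ and $W\in\alpha_t$ for some $t$.
\end{enumerate}
\end{Lemma}

\begin{Theorem}[=Theorem 1]\label{takens}
Suppose that $\dim X=d<\infty$ and $\dim P_n<mn/2$ for $1\le n\le2d$. Then $x\mapsto(h(T^ix))_{i=0}^{2d}$ is an embedding for all $h$ in a comeagre subset of $C(X,[0,1]^m)$.
\end{Theorem}

\begin{proof}
Write $G=\Z$, $gx=T^gx$, $F=\{0,\dots,2d\}$ and $\mathcal Z=\{P_1,\dots,P_{2d},X\}$. The hypotheses enter only through the following fact:
\begin{equation}\label{hyp}
\text{each $x\in X$ lies in some $Z\in\mathcal Z$ with }\dim Z<\frac{m|Fx|}{2}.
\end{equation}
Indeed, if $|Fx|=2d+1$ we take $Z=X$. If $|Fx|=n\le2d$, then $x$ has period $n$ and we take $Z=P_n$.

\medskip
\textbf{Part 1.} Call a castle $\mathcal C=(A_t,E_t)_{t=1}^r$ \textbf{thin} if $\dim A_t<m|E_t|/2$ for all $t$. We show that for a thin castle the set
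\[
D_{\mathcal C}=\bigl\{h\in C(X,[0,1]^m):|h(S)|>|S|/2\text{ for every slice $S$ of }\mathcal C\bigr\}
\]
is open and dense.

Distinct values remain distinct under small perturbations, so $|h(S)|>|S|/2$ is an open condition on $(h,x_1,\dots,x_r)$. As $A_1\times\dots\times A_r$ is compact, $D_{\mathcal C}$ is open.

Given $f$ and $\delta>0$, choose covers $\alpha_t$ with $\ord(\alpha_t)<m|E_t|/2$ that are fine enough for Lemma \ref{lemma}, and let $h,C_1,\dots,C_m$ be as in the lemma. Let $S$ be a slice. Summing (a) over $t$ gives
\[
\sum_{j=1}^m|S\setminus C_j|\le\sum_{t=1}^r\ord(\alpha_t)<\frac{m|S|}{2},
\]
so $|S\cap C_j|>|S|/2$ for some $j$. Different points of $S$ lie in different levels, so by (b) the function $h_j$ is injective on $S\cap C_j$. Hence $|h(S)|>|S|/2$, and $h\in D_{\mathcal C}$.

\medskip
\textbf{Part 2.} Let $\mathcal B$ be the family of closed balls with positive rational radii and with centres in a fixed countable dense subset of $X$. Only countably many thin castles have all their bases of the form $B\cap Z$ with $B\in\mathcal B$ and $Z\in\mathcal Z$. Let $\Omega$ be the intersection of the corresponding sets $D_{\mathcal C}$. By Part 1 and Baire's theorem, $\Omega$ is a dense $G_\delta$ set.

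\medskip
\textbf{Part 3.} Let $h\in\Omega$, and suppose that $x\ne y$ satisfy $h(gx)=h(gy)$ for all $g\in F$. Put $S=Fx\cup Fy$. Since $gx\ne gy$ for every $g$, each value of $h$ on $S$ is taken at least twice. Thus $|h(S)|\le|S|/2$. This contradicts $h\in\Omega$, provided that $S$ is a slice of one of the castles of Part 2.

To see that it is, choose one representative $x_t\in\{x,y\}$ of each orbit that meets $S$. Choose $E_t\subset G$ so that $g\mapsto gx_t$ is a bijection from $E_t$ onto $S\cap Gx_t$. The latter set contains $Fx_t$, so $|E_t|\ge|Fx_t|$. By \eqref{hyp}, $x_t$ lies in some $Z_t\in\mathcal Z$ with $\dim Z_t<m|E_t|/2$. The points $gx_t$ (over all $t$ and $g\in E_t$) are distinct, so the sets $gB_t$ are pairwise disjoint for sufficiently small $B_t\in\mathcal B$ containing $x_t$. Then $(B_t\cap Z_t,E_t)_t$ is one of the castles of Part 2, and $S$ is a slice of it.
\end{proof}

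It remains to prove the lemma.

\begin{proof}[Proof of Lemma \ref{lemma}]
Fix $t$ and write $\alpha_t=\{W_1,\dots,W_s\}$. Let $\psi_1,\dots,\psi_s$ be a partition of unity on $A_t$ with $\psi_l=0$ outside $W_l$. We subdivide $[0,1]$ in two ways. The first subdivision is fixed: it consists of $m|E_t|$ closed intervals $J_{g,j}$ of equal length, labelled by the pairs $(g,j)\in E_t\times\{1,\dots,m\}$. The second depends on $x\in A_t$: it consists of the consecutive closed intervals $R_1(x),\dots,R_s(x)$ of lengths $\psi_1(x),\dots,\psi_s(x)$. Put
\[
K_{t,g,j,l}=\{x\in A_t:J_{g,j}\subset R_l(x)\}.
\]
This set is closed, because the endpoints of $R_l(x)$ are continuous in $x$. It lies in $W_l$, because $\psi_l>0$ on it. For fixed $t,g,j$, the sets belonging to different $l$ are disjoint.

Now let $t$ vary. Call the nonempty sets $gK_{t,g,j,l}$ the \emph{$j$-pieces}, and let $C_j$ be their union. Since the levels are disjoint, the $j$-pieces are pairwise disjoint for each $j$. Each of them lies in a set $gW$ with $W\in\alpha_t$.

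Let $x\in A_t$. At most $\ord(\alpha_t)+1$ of the intervals $R_l(x)$ have positive length, so at most $\ord(\alpha_t)$ points of $(0,1)$ are endpoints of these intervals. If $J_{g,j}$ has none of these points in its interior, then it lies in some $R_l(x)$, and so $gx\in C_j$. This proves (a).

Fix $j$. On a $j$-piece $K$ we have $\diam f_j(K)<\delta$, so every $c\in[0,1]$ close enough to a point of $f_j(K)$ satisfies $|f_j-c|<\delta$ on $K$. Choose such a number $c_K$ for each $j$-piece, with different numbers for different pieces. Take pairwise disjoint open sets $O_K\supset K$ on which $|f_j-c_K|<\delta$, and continuous functions $\varphi_K:X\to[0,1]$ equal to $1$ on $K$ and to $0$ outside $O_K$. Then
\[
h_j=f_j+\sum_K\varphi_K\cdot(c_K-f_j)
\]
is continuous, takes values in $[0,1]$, satisfies $\|h_j-f_j\|_\infty<\delta$, and equals $c_K$ on $K$. Two points of $C_j$ with the same value of $h_j$ therefore lie in the same $j$-piece. This proves (b).
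\end{proof}

\section{Embedding over a factor of finite Rokhlin dimension}

For a $\Z^k$-action on $X$, put $\rho_{[n]}(x,y)=\max_{v\in[n]}\rho(vx,vy)$. Let $\widim_\epsilon(X,\rho_{[n]})$ be the least order of a finite open cover of $X$ by sets of $\rho_{[n]}$-diameter at most $\epsilon$. The \textbf{mean dimension} is
\[
\mdim(X)=\sup_{\epsilon>0}\lim_{n\to\infty}\frac{\widim_\epsilon(X,\rho_{[n]})}{n^k}.
\]

\begin{Theorem}[=Theorem 2]\label{rokhlin}
Let $\pi:X\to Y$ be a factor map of $\Z^k$-actions. Suppose that $Y$ has Rokhlin dimension $D<\infty$ and that $\mdim(X)<L/2$. Then the set of $h\in C(X,[0,1]^{(D+1)L})$ for which $I_h\times\pi$ is an embedding is a dense $G_\delta$ set.
\end{Theorem}

\begin{proof}
For $\eta>0$, let $\Omega_\eta$ be the set of $h$ such that $I_h(x)\ne I_h(y)$ whenever $\pi(x)=\pi(y)$ and $\rho(x,y)\ge\eta$. These pairs $(x,y)$ form a compact set, and $I_h(x)\ne I_h(y)$ is an open condition on $(h,x,y)$, so $\Omega_\eta$ is open. The set in the theorem is $\bigcap_{q\ge1}\Omega_{1/q}$. By Baire's theorem it is enough to show that $\Omega_\eta$ is dense.

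Fix $\delta>0$ and $f=(f^0,\dots,f^D)$ with $f^i\in C(X,[0,1]^L)$. Choose $0<\epsilon<\eta$ so that $f$ maps sets of diameter at most $\epsilon$ to sets of diameter less than $\delta$. Since $\mdim(X)<L/2$, there are $n$ and a finite open cover $\alpha$ of $X$ with
\[
\ord(\alpha)<\frac{Ln^k}{2},\qquad \diam(vW)\le\epsilon\quad(v\in[n],\ W\in\alpha).
\]
For this $n$, take $U_0,\dots,U_D$ as in the definition of Rokhlin dimension, and put $A_i=\pi^{-1}(\overline{U_i})$. For each $i$, apply Lemma \ref{lemma} to the castle consisting of the single pair $(A_i,[n])$, the function $f^i$ and the cover $\{W\cap A_i:W\in\alpha\}$. This gives $h^i$ and $C^i_1,\dots,C^i_L$. (If $A_i$ is empty, put $h^i=f^i$.) The function $h=(h^0,\dots,h^D)$ satisfies $\|h-f\|_\infty<\delta$.

Suppose that $\pi(x)=\pi(y)$ and $I_h(x)=I_h(y)$. The point $\pi(x)$ lies in some $uU_i$ with $u\in[n]$, so $x=ux'$ and $y=uy'$ with $x',y'\in A_i$. By equivariance, $I_h(x')=I_h(y')$. There are $Ln^k>2\ord(\alpha)$ pairs $(v,j)\in[n]\times\{1,\dots,L\}$. So by (a), for one of them both $vx'$ and $vy'$ lie in $C^i_j$. Since $h^i_j(vx')=h^i_j(vy')$, by (b) these two points lie in a common set $v'(W\cap A_i)$ with $v'\in[n]$ and $W\in\alpha$. The levels are disjoint, so $v'=v$. Hence $x',y'\in W$, and $\rho(x,y)\le\diam(uW)<\eta$. Thus $h\in\Omega_\eta$.
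\end{proof}

\section{Takens' theorem for $\Z^k$-actions and other groups}

The proof of Theorem \ref{takens} used no property of $\Z$ after \eqref{hyp} was established, apart from countability. It therefore gives the following statement.

\begin{Theorem}\label{general}
Let a countable group $G$ act on a compact metric space $X$, let $m\ge1$, and let $\mathcal Z$ be a countable family of closed subsets of $X$. For $F\subset G$, let $X(F)$ be the set of points $x$ that lie in some $Z\in\mathcal Z$ with $\dim Z<m|Fx|/2$, where $|Fx|=\infty$ is allowed. Then there is a dense $G_\delta$ set $\Omega\subset C(X,[0,1]^m)$ such that, for all $h\in\Omega$ and $F\subset G$, the map $x\mapsto(h(gx))_{g\in F}$ is injective on $X(F)$.
\end{Theorem}

\begin{proof}
Define $\Omega$ as in Parts 1 and 2 of the proof of Theorem \ref{takens}; these parts do not involve $F$. Any two distinct points $x,y\in X(F)$ lie in $X(F')$ for some finite nonempty $F'\subset F$. Part 3 uses \eqref{hyp} only at $x$ and $y$, so it applies with $F'$ in place of $F$. It shows that $h(gx)\ne h(gy)$ for some $g\in F'$.
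\end{proof}

For a subgroup $H$ of $\Z^k$, let $X_H$ be the closed set of points fixed by every element of $H$. The next corollary contains Theorems 4.1 and 4.2 of \cite{GQS}, which are stated there without detailed proofs.

\begin{Corollary}
Let $\Z^k$ act on a compact metric space $X$.
\begin{enumerate}[\rm(1)]
\item Suppose that $\dim X=d<\infty$ and that $\dim X_H<m[\Z^k:H]/2$ for every subgroup $H$ of index at most $2d$. Then $x\mapsto(h(vx))_{v\in[2d+1]}$ is an embedding for all $h$ in a comeagre subset of $C(X,[0,1]^m)$.
\item Suppose that $\dim X_H<m[\Z^k:H]/2$ for every subgroup $H$ of finite index. Then $I_h$ is injective on the set of points with finite orbit, for all $h$ in a comeagre subset of $C(X,[0,1]^m)$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Let $\mathcal Z$ consist of $X$ and all the sets $X_H$. For (2), take $F=\Z^k$. A point $x$ with finite orbit and stabilizer $H$ lies in $X_H$, and $[\Z^k:H]=|Fx|$. Hence $x\in X(F)$.

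For (1), take $F=[2d+1]$; we check that $X(F)=X$. If $|Fx|>2d$, use $Z=X$. Otherwise the $2d+1$ nested nonempty sets $[1]x\subset\dots\subset[2d+1]x$ have at most $2d$ elements each, so $[n]x=[n+1]x$ for some $n\le2d$. Each standard generator of $\Z^k$ then maps the finite set $[n]x$ into itself, and hence onto itself. So $Fx$ is the whole orbit of $x$. The stabilizer $H$ of $x$ has index $|Fx|\le2d$, and we use $Z=X_H$.
\end{proof}

We also recover the main theorem of Gutman, Levin and Meyerovitch for countable groups, the case to which they reduce it.

\begin{Corollary}[{\cite[Theorem 1.1]{GLM}}]
Let a countable group $G$ act on a finite dimensional compact metric space $X$. Suppose that $X_n=\{x:|Gx|\le n\}$ has dimension less than $mn/2$ for every $n\ge1$. Then $I_h$ is an embedding for all $h$ in a comeagre subset of $C(X,[0,1]^m)$.
\end{Corollary}

\begin{proof}
The sets $X_n$ are closed. Apply Theorem \ref{general} with $F=G$ and $\mathcal Z=\{X,X_1,X_2,\dots\}$, using $Z=X_n$ when $|Gx|=n$ and $Z=X$ when $Gx$ is infinite.
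\end{proof}

\end{document}
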